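\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of squared Bessel particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Graczyk and Ma{\l}ecki that the squared Bessel particle system has a unique non-colliding strong solution for every real dimension and every starting point. One Lyapunov function covers all cases. We deduce their criterion for uniqueness among all solutions, with corrected rank thresholds, and their criterion for non-negative solutions.
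\end{abstract}
\maketitle

\section{Introduction}

This note concerns the squared Bessel particle system
\begin{equation}\label{eq:sde}
\begin{split}
dX_i&=2\sqrt{|X_i|}\,dB_i+\Big(\alpha+\sum_{j\neq i}\frac{|X_i|+|X_j|}{X_i-X_j}\ind_{\{X_i\neq X_j\}}\Big)dt,\qquad i=1,\ldots,p,\\
&X_1(t)\leq\ldots\leq X_p(t),\qquad t\geq0.
\end{split}
\end{equation}
Here $B$ is a $p$-dimensional Brownian motion, the dimension $\alpha$ is any real number, and $X(0)=x$ is any ordered point. A single particle is a squared Bessel process in the signed form of G\"oing-Jaeschke and Yor \cite{gjy}. For $\alpha\geq p-1$ and $x_1\geq 0$, the particles move as the eigenvalues of Bru's Wishart process \cite{bru}.

Graczyk and Ma{\l}ecki \cite{gm19} proved that \eqref{eq:sde} always has exactly one non-colliding strong solution. The hard starting points are those with several particles at the origin, where the noise and the numerators of the repulsion both vanish. Their proof rests on the theory in \cite{gm14}, which solves the equations for the elementary symmetric polynomials of the particles and controls collisions through the symmetric polynomials of the squared gaps. The integers $\alpha$ with $|\alpha|\leq p-2$ fall outside that theory. Depending on the signs of the $x_i$, they are treated by gluing two smaller systems or by an induction on the number of particles at zero.

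Lenczewska, Ma{\l}ecki and So{\l}tysiak \cite{lms} have recently solved the system with its drift multiplied by any positive constant, which includes cases where particles collide. They start from a weak solution supplied by a general existence theorem of Ma{\l}ecki \cite{m26}, itself proved in invariant polynomial coordinates. The exceptional integers again require a separate gluing construction.

The construction given here uses neither symmetric polynomials nor those existence theorems, and it distinguishes no cases in $\alpha$ or $x$. We start the particles at distinct points and let these points tend to $x$. The solutions converge because the dynamics contracts the $\ell^1$ distance. The limit has no collisions at positive times because of one estimate, Proposition~\ref{prop:entrance}, which stays uniform as the starting point approaches a collision. This estimate and the inequality \eqref{eq:key} behind it are the contribution of the note.

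The other ingredients are known. Excluding collisions with the logarithm of the Vandermonde determinant is McKean's argument, used in \cite{bru,rs}, and powers of this determinant give collision-time bounds in \cite{lms}. Approximation from distinct starting points is used for Dyson's model in \cite[Section 4.3]{agz}. The $\ell^1$ argument comes from \cite{gm14} and is stated as a contraction in \cite{jk}. The arguments of Section~\ref{sec:tanaka} appear in essentially the same form in \cite[Section 2]{lms}, and the solutions with particles pinned at zero come from \cite{gm19}. We prove everything that we need from these papers.

Section~\ref{sec:results} states the three main theorems of \cite{gm19}. The second is given in corrected form, because its ``only if'' part fails as printed in the arXiv version (Remark~\ref{rem:correction}). Section~\ref{sec:vandermonde} contains the main estimate, Section~\ref{sec:tanaka} collects consequences of Tanaka's formula, and Section~\ref{sec:proofs} proves the theorems.

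\section{Existence and uniqueness results}\label{sec:results}

Let $C_+=\{x\in\R^p:x_1<\ldots<x_p\}$, and write the drift of \eqref{eq:sde} as
\[
b_i(x)=\alpha+\sum_{j\neq i}h(x_i,x_j),\qquad h(u,v)=\frac{|u|+|v|}{u-v}\ind_{\{u\neq v\}}=-h(v,u).
\]
A \emph{solution} is a continuous adapted process in $\overline{C_+}$, on any filtered probability space carrying $B$, such that each $b_i(X)$ is locally integrable in time and \eqref{eq:sde} holds in integral form. It is \emph{strong} if it is adapted to the augmented filtration of $B$. Uniqueness always means pathwise uniqueness among all solutions of the stated class, strong or not.

\begin{definition}
We call a solution \textbf{non-colliding} if, almost surely, $X(t)\in C_+$ for all $t>0$. We call it \textbf{non-negative} if, almost surely, $X_1(t)\geq0$ for all $t\geq 0$.
\end{definition}

\begin{theorem}\label{thm:nc}
Let $\alpha\in\R$ and $x\in\overline{C_+}$. Then \eqref{eq:sde} has a unique non-colliding solution starting from $x$, and this solution is strong.
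\end{theorem}

Let $\rk^+(x)$ and $\rk^-(x)$ count the strictly positive and the strictly negative coordinates of $x$, and let $\rk(x)$ be their sum. These three functions are lower semicontinuous.

\begin{theorem}\label{thm:all}
The solution of Theorem~\ref{thm:nc} is the only solution starting from $x$ exactly in the following two cases:
\begin{itemize}
\item[(a)] $|\alpha|\notin\{0,1,\ldots,p-2\}$;
\item[(b)] $|\alpha|\in\{0,1,\ldots,p-2\}$, and $2\rk^+(x)\geq p+\alpha-1$ or $2\rk^-(x)\geq p-\alpha-1$.
\end{itemize}
In every other case there is also a strong solution in which two particles stay at zero forever.
\end{theorem}

\begin{remark}\label{rem:correction}
In the arXiv version of \cite{gm19}, the rank condition in (b) reads $\rk^+(x)>n^*$ or $\rk^-(x)>p-n^*$, where $n^*=\lceil(p+\alpha)/2\rceil$. (We have not compared the journal text.) That condition implies ours, so Theorem~\ref{thm:all} contains the uniqueness asserted there. It is not necessary, however. It fails for $p=2$, $\alpha=0$ and $x=(-1,1)$, yet this point has only one solution. Indeed, by Proposition~\ref{prop:contraction}, any solution agrees with the non-colliding one until its own first collision, so that collision never happens.
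\end{remark}

\begin{theorem}\label{thm:pos}
Let $x\in\overline{C_+}$ with $x_1\geq0$. A non-negative solution starting from $x$ exists exactly in the following two cases:
\begin{itemize}
\item[(a)] $\alpha\geq p-1$;
\item[(b)] $\alpha\in\{0,1,\ldots,p-2\}$ and $\rk(x)\leq\alpha$.
\end{itemize}
When it exists, it is strong and unique among non-negative solutions.
\end{theorem}

Besides It\^o's formula and the basic properties of semimartingale local times \cite[Chapter VI]{ry}, we use two classical facts.
\begin{itemize}
\item[(F1)] If $g:\R^p\to\R^p$ is bounded and Lipschitz, then the system $dY_i=2\sqrt{|Y_i|}\,dB_i+g_i(Y)\,dt$ has a pathwise unique global strong solution from every point. This is the Yamada--Watanabe theorem \cite{yw} combined with Skorokhod's weak existence theorem \cite[Chapter IV]{iw}.
\item[(F2)] Let $Z\geq0$ start from a constant $z$ and be the sum of a continuous local martingale and a continuous adapted non-increasing process. Then $Z$ is a supermartingale, and $\pr(\sup_tZ(t)>\lambda)\leq z/\lambda$ for all $\lambda>0$. In particular, $Z\equiv0$ if $z=0$.
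\end{itemize}

\section{The Vandermonde determinant of squared Bessel particles}\label{sec:vandermonde}

In this section $p\geq2$. We write $|x|$ for the Euclidean norm and $\|x\|_1=\sum_i|x_i|$. On $C_+$ the generator of \eqref{eq:sde} is $L=\sum_i(2|x_i|\partial_i^2+b_i\partial_i)$. Put
\[
V(x)=\frac1{p(p-1)}\sum_{j<i}\log(x_i-x_j),\qquad R(x)=\sqrt{1+|x|^2},\qquad W=R-V.
\]
Thus $e^{2V}$ is the geometric mean of the distances between the particles. If $\delta$ is the smallest of these distances, then
\begin{equation}\label{eq:mean}
\delta\leq e^{2V}\leq x_p-x_1\leq2|x|\leq R^2.
\end{equation}
Hence $W\geq R-\log R>0$, and $W$ tends to infinity as $|x|\to\infty$. It also tends to infinity at each boundary point of $C_+$. Therefore \emph{the sets $\{W\leq k\}$ are compact subsets of $C_+$}.

\begin{proposition}\label{prop:generator}
Let $c=p^5$ and $K=\sqrt p\,(p+1+|\alpha|)$. On $C_+$ we have
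\[
LV\geq0,\qquad cLe^V\geq e^{-V},\qquad LR\leq K.
\]
\end{proposition}

\begin{proof}
Put $a_{ij}=1/(x_i-x_j)$ and $S_i=\sum_{j\neq i}a_{ij}=p(p-1)\,\partial_iV$. Note that $\sum_iS_i=0$. For a function $f$ on $\R$ and distinct $i,j,k$, consider the second divided difference
\[
[f]_{ijk}=f(x_i)a_{ij}a_{ik}+f(x_j)a_{ji}a_{jk}+f(x_k)a_{ki}a_{kj}.
\]
It vanishes if $f$ is constant and is non-negative if $f$ is convex.

Since $\sum_iS_i=0$, the parameter $\alpha$ drops out of $LV$, and
\[
p(p-1)LV=\sum_i\sum_{j,k\neq i}(|x_i|+|x_j|)a_{ij}a_{ik}-2\sum_i\sum_{j\neq i}|x_i|a_{ij}^2.
\]
The terms with $j=k$ cancel the last sum. The six terms belonging to a set $\{i,j,k\}$ of distinct indices add up to $[f]_{ijk}$, where $f(u)=|u|+s$ and $s=|x_i|+|x_j|+|x_k|$. This $f$ is convex, so $LV\geq0$.

Next, expanding the squares gives
\[
\sum_iS_i^2=\sum_i\sum_{j\neq i}a_{ij}^2+2\sum_{i<j<k}[1]_{ijk}=\sum_i\sum_{j\neq i}a_{ij}^2\geq\frac2{\delta^2}.
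\]
Let $x_m$ be a coordinate closest to zero. For $i\neq m$ we have $\delta\leq|x_i-x_m|\leq2|x_i|$. Moreover $S_m=-\sum_{i\neq m}S_i$, so the Cauchy--Schwarz inequality gives $\sum_iS_i^2\leq p\sum_{i\neq m}S_i^2$. Consequently
\begin{equation}\label{eq:key}
\sum_i|x_i|S_i^2\geq\frac\delta2\sum_{i\neq m}S_i^2\geq\frac{\delta}{2p}\sum_iS_i^2\geq\frac1{p\delta}.
\end{equation}
Using $LV\geq0$ and $\delta\leq e^{2V}$, we obtain
\[
Le^V=e^V\Big(LV+2\sum_i|x_i|(\partial_iV)^2\Big)\geq\frac{2e^V}{p^3(p-1)^2\,\delta}\geq\frac{e^{-V}}{c}.
\]

Finally, $L|x|^2=4\|x\|_1+2\alpha\sum_ix_i+2(p-1)\|x\|_1\leq2K|x|$. As $R$ is a concave function of $|x|^2$, it follows that $LR\leq L|x|^2/(2R)\leq K$.
\end{proof}

The next estimate bounds $W$ along the path at positive times. Its right-hand side does not involve the gaps of the starting point.

\begin{proposition}\label{prop:entrance}
Let $X$ start from $x\in C_+$, and suppose that it solves \eqref{eq:sde} and stays in $C_+$ up to and including a stopping time $\tau\leq\infty$. Then, for all $T,\lambda>0$,
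\begin{equation}\label{eq:entrance}
\pr\Big(\sup_{t\leq T\wedge\tau}tW(X(t))>\lambda\Big)\leq\frac{(T+c)(R(x)+KT)}{\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
On $[0,T]\times C_+$ define
\[
\Phi=(T+c)(R+K(T-t))-tV-ce^V.
\]
By \eqref{eq:mean} we have $e^V\leq R$, so $\Phi\geq tW\geq0$. By Proposition~\ref{prop:generator},
\[
(\partial_t+L)\Phi=(T+c)(LR-K)-V-tLV-cLe^V\leq-V-e^{-V}<0.
\]
By It\^o's formula, (F2) applies to $\Phi(t,X(t))$ stopped at $T\wedge\tau$. Its initial value is at most $(T+c)(R(x)+KT)$.
\end{proof}

\section{Consequences of Tanaka's formula}\label{sec:tanaka}

Let $Z$ be a continuous semimartingale with $d\langle Z\rangle\leq4|Z|\,dt$, and let $\ell^a_t$ be its local times. The occupation times formula gives $\int_0^1a^{-1}\ell_t^a\,da\leq4t$. Since $\ell^a_t$ is right-continuous in $a$, this forces $\ell^0_t=0$ (this is Le Gall's argument, see \cite[Section IX.3]{ry}). The same applies to $-Z$. Tanaka's formula therefore reads $dZ^+=\ind_{\{Z>0\}}dZ$ and $dZ^-=-\ind_{\{Z<0\}}dZ$. With $\sgn0=0$, we get
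\begin{equation}\label{eq:tanaka}
d|Z|=\sgn(Z)\,dZ,\qquad dZ^-=-\ind_{\{Z<0\}}dZ,\qquad\ind_{\{Z=0\}}dZ=0.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:h}
h(u,v)=1+\frac{2\operatorname{dist}(0,[v,u])}{u-v},\qquad v<u.
\end{equation}
It shows that $h(u,v)\geq1$, with equality when $v\leq0\leq u$. It also shows that $h(u,v)$ does not increase when the interval $[v,u]$ is enlarged.

\begin{proposition}\label{prop:contraction}
Let $X$ and $Y$ start from $x$ and $y$ and solve \eqref{eq:sde} with the same $B$ up to a stopping time $\tau\leq\infty$. Suppose that, almost surely, both lie in $C_+$ for almost every $t<\tau$. Then
\[
\pr\Big(\sup_{t\geq0}\|X(t\wedge\tau)-Y(t\wedge\tau)\|_1>\varepsilon\Big)\leq\frac{\|x-y\|_1}{\varepsilon},\qquad\varepsilon>0.
\]
In particular, if $x=y$, then $X=Y$ up to time $\tau$.
\end{proposition}

\begin{proof}
Since $(\sqrt{|u|}-\sqrt{|v|})^2\leq|u-v|$, formula \eqref{eq:tanaka} applies to $X_i-Y_i$. Put $s_i=\sgn(X_i-Y_i)$. The drift of $\|X-Y\|_1$ is
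\[
\sum_is_i\big(b_i(X)-b_i(Y)\big)=\sum_{j<i}(s_i-s_j)\big(h(X_i,X_j)-h(Y_i,Y_j)\big).
\]
Consider a time at which $X,Y\in C_+$. If $s_i>s_j$, then $X_i\geq Y_i$ and $X_j\leq Y_j$. Thus $[X_j,X_i]\supset[Y_j,Y_i]$, and the corresponding term is non-positive by \eqref{eq:h}. The case $s_i<s_j$ is symmetric. Now apply (F2).
\end{proof}

The next proposition is needed only for Theorems~\ref{thm:all} and~\ref{thm:pos}.

\begin{proposition}\label{prop:zero}
Let $X$ be any solution. The following statements hold almost surely.
\begin{itemize}
\item[(i)] For almost every $t$, if $X_i(t)=X_j(t)$ with $i\neq j$, then $X_i(t)=0$.
\item[(ii)] For almost every $t$, if $X_i(t)=0$, then $b_i(X(t))=\alpha-\rk^+(X(t))+\rk^-(X(t))=0$.
\item[(iii)] If $\alpha\geq p-1$ and $x_1\geq0$, then $X$ is non-negative. If moreover $\alpha>p-1$, then $X_1(t)>0$ for almost every $t$.
\end{itemize}
\end{proposition}

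\begin{proof}
By the occupation times formula, the measure $d\langle X_i-X_j\rangle=4(|X_i|+|X_j|)\,dt$ does not charge $\{X_i=X_j\}$. This is (i).

By \eqref{eq:tanaka}, $0=\ind_{\{X_i=0\}}dX_i=\ind_{\{X_i=0\}}b_i(X)\,dt$. Since $h(0,v)=-\sgn v$, this gives (ii).

For (iii), put $l=\rk^-(X(t))$. Interactions between negative particles cancel in pairs. Each of the other $p-l$ particles acts on a negative one with force $-1$. By \eqref{eq:tanaka}, the drift of $\sum_iX_i^-$ is therefore $-l(\alpha-p+l)$, which is non-positive for $\alpha\geq p-1$. So $\sum_iX_i^-\equiv0$ by (F2). The last assertion follows from (ii), because $\rk^+\leq p-1$ when a particle is at zero.
\end{proof}

\section{Proofs of Theorems 1--3}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Uniqueness is contained in Proposition~\ref{prop:contraction}. For $p=1$ existence is (F1), so let $p\geq2$.

\textbf{Step 1: distinct starting points.} Let $x\in C_+$. The drift $b$ is locally Lipschitz on $C_+$. For each integer $k>W(x)$, it therefore agrees on the compact set $\{W\leq k\}$ with a bounded Lipschitz function on $\R^p$. Let $Y^k$ be the corresponding strong solution from (F1), started at $x$, and let $\zeta_k>0$ be its exit time from the open set $\{W<k\}$. Up to time $\zeta_k$ it solves \eqref{eq:sde} in $C_+$. By Proposition~\ref{prop:contraction}, $Y^k=Y^{k+1}$ up to $\zeta_k\wedge\zeta_{k+1}$. Hence $\zeta_k$ increases to a limit $\zeta$, and the $Y^k$ define a solution $X$ on $[0,\zeta)$.

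On $\{\zeta\leq T\}$ we have $\zeta_kW(X(\zeta_k))=k\zeta_k\to\infty$. By \eqref{eq:entrance} with $\tau=\zeta_k$ and Fatou's lemma, $\pr(\zeta\leq T)\leq(T+c)(R(x)+KT)/\lambda$ for every $\lambda>0$. Thus $\zeta=\infty$ almost surely, and $X$ is a strong solution that stays in $C_+$.

\textbf{Step 2: passage to the limit.} Let $x\in\overline{C_+}$. Let $X^n$ be the solution from Step 1 that starts at $x^n=x+4^{-n}(1,2,\ldots,p)$, always with the same $B$. Proposition~\ref{prop:contraction} gives
\[
\pr\Big(\sup_{t\geq0}\|X^n(t)-X^{n+1}(t)\|_1>2^{-n}\Big)\leq p^22^{-n}.
\]
By the Borel--Cantelli lemma, $X^n$ almost surely converges uniformly on $[0,\infty)$. The limit $X$ is continuous, adapted to the filtration of $B$, and starts from $x$.

Fix $T$ and put $M_n=\sup_{t\leq T}tW(X^n(t))$. Since $R(x^n)$ is bounded, \eqref{eq:entrance} and Fatou's lemma show that $M=\liminf_nM_n$ is almost surely finite. For every $t\in(0,T]$, infinitely many of the points $X^n(t)$ lie in $\{W\leq(M+1)/t\}$. This set is a compact subset of $C_+$, so it contains $X(t)$. As $T$ is arbitrary, almost surely $X(t)\in C_+$ for all $t>0$.

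\textbf{Step 3: the equation.} Let $0<s<t$. The set $X([s,t])$ is compact in $C_+$, so $b(X^n)\to b(X)$ uniformly on $[s,t]$. The stochastic integrals converge in probability, because their integrands converge uniformly. Hence
\begin{equation}\label{eq:st}
X_i(t)-X_i(s)=\int_s^t2\sqrt{|X_i|}\,dB_i+\int_s^tb_i(X)\,du.
\end{equation}
By continuity of the other terms, the last integral has a finite limit as $s\downarrow0$. Now
\[
\sum_ii\,b_i(X)=\frac{p(p+1)}2\,\alpha+\sum_{j<i}(i-j)\,h(X_i,X_j),
\]
and all terms of the last sum are non-negative. By monotone convergence, each $h(X_i,X_j)$ is integrable on $[0,t]$. Letting $s\downarrow0$ in \eqref{eq:st} completes the proof.
\end{proof}

\begin{remark}
In \cite{gm14} the drift integral is allowed to be improper. Step 3 shows that for non-colliding solutions it then converges absolutely, so Theorem~\ref{thm:nc} holds under that convention too.
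\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $D$ be the set of $x\in\overline{C_+}$ for which there are integers $n,l$ with
\begin{equation}\label{eq:nl}
n\geq\rk^+(x),\qquad l\geq\rk^-(x),\qquad n-l=\alpha,\qquad n+l\leq p-2.
\end{equation}
If \eqref{eq:nl} holds, then $\alpha$ is an integer, $|\alpha|\leq p-2$ and $2\rk^\pm(x)\leq p\pm\alpha-2$. Conversely, these conditions give \eqref{eq:nl} with $n=\lfloor(p+\alpha)/2\rfloor-1$ and $l=\lfloor(p-\alpha)/2\rfloor-1$. So $x\in D$ exactly when (a) and (b) both fail. The set $D$ is closed, by lower semicontinuity of the ranks. Each of its points has at least two zero coordinates, so $D\cap C_+=\emptyset$.

\textbf{Uniqueness for $x\notin D$.} Let $X$ be any solution, let $\tau$ be its hitting time of $D$, and let $Y$ be the non-colliding solution with the same $x$ and $B$. By Proposition~\ref{prop:zero}(i) and (ii), for almost every $t$ with $X(t)\notin C_+$, two particles are at zero and $\rk^+(X(t))-\rk^-(X(t))=\alpha$. At such times $X(t)\in D$. Hence $X(t)\in C_+$ for almost every $t<\tau$, and Proposition~\ref{prop:contraction} gives $X=Y$ up to time $\tau$. Since $Y$ never visits $D$, we conclude that $\tau=\infty$.

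\textbf{A second solution for $x\in D$.} Take $n,l$ as in \eqref{eq:nl} and put $m=p-n-l\geq2$. Then $x_{l+1}=\ldots=x_{l+m}=0$. Theorem~\ref{thm:nc} provides two non-colliding systems, either of which may be empty:
\begin{itemize}
\item $Y$ has $n$ particles and dimension $n+m$, starts from $(x_{p-n+1},\ldots,x_p)$, and is driven by $(B_{p-n+1},\ldots,B_p)$;
\item $Z$ has $l$ particles and dimension $l+m$, starts from $(-x_l,\ldots,-x_1)$, and is driven by $(-B_l,\ldots,-B_1)$.
\end{itemize}
By Proposition~\ref{prop:zero}(iii), their coordinates are non-negative, and strictly positive for almost every $t$. Put
\begin{equation}\label{eq:pinned}
X=(-Z_l,\ldots,-Z_1,\underbrace{0,\ldots,0}_{m},Y_1,\ldots,Y_n).
\end{equation}
By \eqref{eq:h}, for almost every $t$, particles in different blocks repel each other with force exactly $1$. So $\alpha$ and the forces from the other blocks add up to
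\[
\alpha-m-n=-(l+m),\qquad\alpha+l-n=0,\qquad\alpha+l+m=n+m
\]
in the lower, middle and upper block respectively. Since $h(-u,-v)=-h(u,v)$, the process $X$ is a strong solution of \eqref{eq:sde}. At least two of its particles stay at zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
If $\alpha\geq p-1$, the solution is unique and strong by Theorem~\ref{thm:all}(a), and non-negative by Proposition~\ref{prop:zero}(iii). In case (b), the process \eqref{eq:pinned} with $n=\alpha$ and $l=0$ is a non-negative strong solution.

Now let $\alpha<p-1$ and let $X$ be any non-negative solution. We must show that (b) holds and that $X$ is determined by $x$ and $B$. Put $\gamma=p-1-\alpha>0$. By \eqref{eq:h}, $b_1\leq-\gamma$ on $C_+$.

Suppose that $x_1>0$. Then $x\notin D$, so $X$ is non-colliding. By (F2), $X_1(t)+\gamma t$ is a supermartingale, which gives $\gamma t\leq x_1$ for all $t$. This is impossible, so $x_1=0$.

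By Proposition~\ref{prop:zero}(i) and (ii), for almost every $t$ either $X_1(t)=0$ and $b_1(X(t))=0$, or $X(t)\in C_+$ and $b_1(X(t))<0$. Hence $X_1\equiv0$ by (F2). Proposition~\ref{prop:zero}(ii) now gives $\rk(X(t))=\alpha$ for almost every $t$. Thus $\alpha\in\{0,\ldots,p-2\}$, and lower semicontinuity gives $\rk(X(t))\leq\alpha$ for all $t\geq0$. Taking $t=0$ yields (b).

It also follows that the first $p-\alpha$ particles stay at zero and that the other $\alpha$ are positive for almost every $t$. These $\alpha$ particles therefore solve \eqref{eq:sde} with dimension $\alpha+(p-\alpha)=p$. That system has only one solution, by Theorem~\ref{thm:all}(a).
\end{proof}

\begin{remark}
The same proofs work when the drift is multiplied by a constant $\beta\geq1$, with $K$ replaced by $\beta K$. Indeed, $\partial_i^2V\leq0$ gives $\sum_ib_i\partial_iV\geq LV\geq0$, so Proposition~\ref{prop:generator} persists. They do not reach the colliding range $0<\beta<1$ treated in \cite{lms}.
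\end{remark}

\end{document}
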